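\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\def\bR{{\mathbb R}}\def\bZ{{\mathbb Z}}\def\bC{{\mathbb C}}\def\bN{{\mathbb N}}
\def\sH{{\mathsf H}}\def\cF{\mathscr{F}}\def\cM{\mathscr{M}}\def\cV{\mathscr{V}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\noindent{\large\bf The sum of two non-commuting observables from their spectral measures: discontinuous functions and optimal function classes}

\bigskip
\noindent{\small Claude. Autonomous unpublished manuscript}

\bigskip
\noindent{\small{\bf Abstract}. Drago, Mazzucchi and Moretti expressed $f(A+B)$ as a limit of integrals of $f$ against alternating products of the spectral measures of $A$ and $B$, for $f$ the Fourier transform of a finite measure. We determine how far their formula extends. For matrices it holds for every $f$ of finite $p$-variation, $p<2$, that is continuous at the eigenvalues of $A+B$. Hence it yields the spectral projectors with no smoothing. The range $p<2$ is optimal for every non-commuting pair. For general selfadjoint operators with essentially selfadjoint sum, the formula holds in mean square over the translates of $f$ for a class which contains $L^2(\bR)$, and this class is optimal. The mean cannot be dropped. In particular, there are observables with four and two outcomes for which the formula for spectral projectors fails at almost every threshold in an interval disjoint from the spectrum of $A+B$.}

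\tableofcontents

\section{Introduction}

In quantum theory the experimental content of an observable $A$ is carried by its projector-valued measure (PVM) $P^{(A)}$, whose elements answer the questions ``does $A$ lie in the set $E$?''. The theory also treats $A+B$ as an observable. When $A$ and $B$ are incompatible they have no joint PVM, and one has to explain how the questions about $A+B$ are built from those about $A$ and $B$.

Drago, Mazzucchi and Moretti \cite{DMM} gave an answer in terms of the operators
\begin{equation}\label{TN}
T_N(f):=\int_{\bR^{2N}}f\Big(\frac1N\sum_{n=1}^N(\lambda_n+\mu_n)\Big)\,
dP^{(A)}_{\lambda_1}dP^{(B)}_{\mu_1}\cdots dP^{(A)}_{\lambda_N}dP^{(B)}_{\mu_N}\,.
\end{equation}
Suppose that $A+B$ is essentially selfadjoint, with closure $C$. Their main theorem \cite[Theorem 2.5]{DMM} states that
\begin{equation}\label{formula}
f(C)=\mbox{s-}\lim_{N\to\infty}T_N(f)
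\end{equation}
for $f$ in the space $\cF(\bR)$ of Fourier transforms of finite complex measures. (They treat $aA+bB$; we absorb $a,b$ into the operators.) Such functions are continuous, so the indicator functions, which correspond to the original question, are excluded. In \cite{DMM} the PVM of $C$ is reached only after smoothing the indicators, even for matrices.

This work extends \eqref{formula} beyond $\cF(\bR)$ and finds the limits of the extension.
\begin{itemize}
\item[(1)] For matrices, $T_N(f)$ converges for \emph{every} $f$ of finite $p$-variation with $p<2$. The limit is $f(C)$ if $f$ is continuous at the eigenvalues of $C$ (Theorem \ref{finite}). For each non-commuting pair, \eqref{formula} fails for some continuous $f$ of finite $2$-variation (Theorem \ref{holder}).
\item[(2)] Under exactly the hypotheses of \cite{DMM} on $A$ and $B$, formula \eqref{formula} holds in mean square over the translates of $f$, for $f$ in a space $\cF_2(\bR)\supset\cF(\bR)+L^2(\bR)$ (Theorem \ref{general}). Among Fourier transforms of tempered measures, $\cF_2(\bR)$ is the exact class for mean square convergence and $\cF(\bR)$ is the exact class for almost everywhere convergence (Theorem \ref{exact}).
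\item[(3)] No bounded Borel function outside $\cF(\bR)$ satisfies \eqref{formula} for all pairs (Theorem \ref{maximal}). Moreover (1) is false in infinite dimension even if $A$ and $B$ have finite spectra and $f$ has a single jump, located in a spectral gap of $C$ (Theorem \ref{gap}).
\end{itemize}

\paragraph{Comparison with existing literature.}
We know of no earlier enlargement of the class of functions of \cite{DMM}. The underlying Trotter formula has been extended in a different direction, to form sums, in an $L^2$ sense in time \cite{ENZ}.

The closest relatives of (1) concern dispersive difference schemes on a lattice. Estep, Loss and Rauch \cite{ELR} proved their boundedness on data of bounded variation. The dyadic Fourier analysis that we use at low frequencies is standard in that theory \cite{BTW}, and Airy-type profiles at a jump are familiar for dispersive equations \cite{BT}. Two features are different here. The eigenvalues of $A$ and $B$ are in general incommensurable, so that there is no lattice and arbitrarily high frequencies contribute. Also, some eigenvalues of $e^{isA}e^{isB}$ may have no dispersion at all. We handle both without Diophantine or non-degeneracy assumptions.

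The positive part of (2) is a short consequence of Trotter's formula and of an inequality going back to Wiener and Holland \cite{FS}; the work lies in its optimality. Theorem \ref{maximal} is proved by reduction to the known description of translation invariant Schur multipliers \cite{BF}, whose proof we include in the form needed. The construction of operators from positive kernels in Theorem \ref{gap} is modelled on the realization arguments of \cite{AM}.

\paragraph{Structure of the work.}
Section \ref{S2} proves the two extensions, first for matrices and then in general. Section \ref{S3} applies them to the PVM of $C$. The counterexamples are in Section \ref{S4}. A physical reading and a summary follow, and the appendix contains the proofs of three technical lemmas.

\paragraph{General conventions and notation.}
Hilbert spaces are complex and separable, and $\langle\cdot|\cdot\rangle$ is antilinear on the left. For a measure or an integrable function $m$ we put $\widehat m(s):=\int e^{isx}dm(x)$. For a kernel $\rho$ we put $\rho_r(x):=r\rho(rx)$. The symbol $\lesssim$ denotes an inequality up to a constant depending only on data fixed in the argument. Throughout,
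\[
W(s):=e^{isA}e^{isB}\,.
\]
For $f=\widehat\nu\in\cF(\bR)$, the integral \eqref{TN} equals \cite[Lemma 2.2, Theorem 2.3]{DMM}
\begin{equation}\label{TNnu}
T_N(f)=\int_\bR W(t/N)^N\,d\nu(t)\,.
\end{equation}
If $A$ and $B$ have finite spectra, \eqref{TN} is a finite sum and makes sense for every $f$. In that case
\begin{equation}\label{mN}
T_N(f)=\int_\bR f(x/N)\,dm_N(x)\,,\qquad \widehat{m_N}=W^N\,,
\end{equation}
where the operator-valued measure $m_N$ is carried by the points $\sum_{n\le N}(\lambda_n+\mu_n)$ with $\lambda_n\in\sigma(A)$, $\mu_n\in\sigma(B)$. We use van der Corput's lemma \cite[VIII.1.2]{Stein}: if $\phi$ is real and $|\phi''|\ge\Lambda$ on an interval $J$, then $|\int_Je^{i\phi}a|\lesssim\Lambda^{-1/2}(\sup_J|a|+\int_J|a'|)$.

\section{From matrices to unbounded operators}\label{S2}

\subsection{The spectral branches of $W(s)$ in finite dimension}

Until Section \ref{Sinf}, $A$ and $B$ are Hermitian $k\times k$ matrices. The eigenvalues and eigenprojectors of a real-analytic family of normal matrices are real-analytic, by Rellich's theorem \cite[Theorem II.1.10]{Kato}. Hence
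\begin{equation}\label{branches}
W(s)=\sum_je^{i\theta_j(s)}P_j(s)\,,\qquad s\in\bR\,.
\end{equation}
Here the $\theta_j$ are distinct real-analytic functions with $\theta_j(0)=0$, and the $P_j(s)$ are non-zero, real-analytic, mutually orthogonal projectors with sum $I$. Differentiation at $0$ gives $C=\sum_j\tau_jP_j(0)$, where $\tau_j:=\theta_j'(0)$.

\begin{definition}
The branch $j$ is {\bf flat} if $\theta_j(s)=\tau_js$ for all $s$. Otherwise it is {\bf curved}, and we write $\theta_j(s)=\tau_js+c_js^{n_j}+O(s^{n_j+1})$ with $c_j\ne0$, $n_j\ge2$. \hfill$\blacksquare$
\end{definition}

The integers $n_j$ are odd. Indeed, $\widetilde W(s):=e^{isB/2}e^{isA}e^{isB/2}$ is similar to $W(s)$ and $\widetilde W(-s)=\widetilde W(s)^{-1}$. Near $0$ its logarithm is therefore $isH(s^2)$, where $H$ is a convergent power series with Hermitian coefficients. The eigenvalues of $H(u)$ are analytic in $u$, so each $\theta_j$ is odd.

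Curved branches disperse, and they do so uniformly on the whole line.

\begin{lemma}\label{dispersion}
There is $\varepsilon\in(0,1)$ such that, for each curved branch,
\[
\Big\|\int_Je^{il\theta_j(s)-isx}P_j(s)\,ds\Big\|\lesssim|l|^{-\varepsilon}
\]
uniformly in $l\in\bZ\setminus\{0\}$, in $x\in\bR$, and in the intervals $J\subset\bR$ with $|J|\le1$.
\end{lemma}
\begin{proof} See Appendix \ref{App}. \end{proof}

\subsection{Functions of finite $p$-variation}

The $p$-variation of $f:\bR\to\bC$ is
\[
v_p(f):=\sup_{x_0<\dots<x_n}\Big(\sum_i|f(x_{i+1})-f(x_i)|^p\Big)^{1/p}\,.
\]
If it is finite, the one-sided limits $f(x\pm)$ exist everywhere. Since $v_p$ decreases with $p$, we may fix $p\in(1,2)$. Let $q$ be the conjugate exponent and $\gamma:=1-2/q>0$. We put $\|f\|_{\cV_p}:=\sup|f|+v_p(f)$ and, for a finite matrix-valued measure $m$,
\[
\|m\|_*:=\sup_{\|f\|_{\cV_p}\le1}\Big\|\int f\,dm\Big\|\,,\qquad
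[m]:=\sup_{x\in\bR,\ |J|\le1}\Big\|\int_J\widehat m(s)e^{-isx}ds\Big\|\,,
\]
where $J$ runs over intervals. The norm $\|\cdot\|_{\cV_p}$ is invariant under translations and dilations.

Cutting $\bR$ into intervals of length $|h|$ shows that $\|f(\cdot-h)-f\|_p^p\le|h|\,v_p(f)^p$. Hence, for a fixed Schwartz function $\rho$ and all $r>0$,
\begin{equation}\label{smoothing}
\Big\|f*\rho_r-f\int\rho\Big\|_p\lesssim r^{-1/p}v_p(f)\,.
\end{equation}
We shall pair this with the following consequence of $\|h\|_q\le\|h\|_2^{2/q}\|h\|_\infty^\gamma$:
\begin{equation}\label{interp}
\|h\|_2\lesssim r^{1/2}\ \mbox{ and }\ \|h\|_\infty\lesssim r\eta\quad\Longrightarrow\quad\|h\|_q\lesssim r^{1/p}\eta^\gamma\,.
\end{equation}
Fix an even real $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and define $\varphi$ by $\widehat\varphi=\chi$. The {\bf high-frequency part} of $m$ is $m^\sharp:=m-m*\varphi$. For $\omega\in\bR^d$ let
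\[
\Gamma_L:=\{n\cdot\omega\:|\:n\in\bZ^d,\ |n|_\infty\le L\}\,.
\]
The points of $\Gamma_L$ can be extremely close to each other. The next lemma shows that this costs only a logarithm.

\begin{lemma}\label{high}
If $L\ge2$, $m$ is supported in $\Gamma_L$ and $\sup_s\|\widehat m(s)\|\le1$, then
$\|m^\sharp\|_*\lesssim[m]^\gamma\log L$,
with a constant depending only on $\omega$, $p$ and $k$.
\end{lemma}
\begin{proof} See Appendix \ref{App}. \end{proof}

\subsection{Main result in finite dimension}

\begin{theorem}\label{finite}
Let $A,B$ be Hermitian matrices and $C=A+B$. Let $f:\bR\to\bC$ have finite $p$-variation on compact intervals, for some $1\le p<2$.
\begin{itemize}
\item[{\bf(a)}] If $f$ is continuous at the eigenvalues of $C$, then $\lim_{N\to\infty}T_N(f)=f(C)$.
\item[{\bf(b)}] With no continuity assumption the limit still exists, and
\begin{equation}\label{jump}
\lim_{N\to\infty}T_N(f)=\sum_j\big(f(\tau_j-)L_j^-+f(\tau_j)L_j^0+f(\tau_j+)L_j^+\big)\,.
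\end{equation}
The matrices $L_j^\pm,L_j^0$ are independent of $f$, and $L_j^-+L_j^0+L_j^+=P_j(0)$.
\item[{\bf(c)}] For a curved branch, $L_j^0=0$ and $L_j^\pm=\frac12\big(1\pm\frac{\sgn c_j}{n_j}\big)P_j(0)$.
\end{itemize}
\end{theorem}

\begin{proof}
Since (b) implies (a), we prove (b) and (c). Only the values of $f$ on a compact interval matter, so we may assume $\|f\|_{\cV_p}\le1$. Multiplying $A,B$ by a small positive constant and dilating $f$, we may also assume that $|\theta_j''(s)|\gtrsim|s|^{n_j-2}$ on $[-2,2]$ for each curved branch.

Let $R$ be a power of $2$ and let $N$ be large compared with $R$. We shall write $m_N=m_N^\sharp+m_N*\varphi$ as a sum of one term for each branch, plus an error whose norm $\|\cdot\|_*$ tends to $0$ as $R\to\infty$, uniformly in $N$. By \eqref{mN}, it then suffices to compute $\lim_R\lim_N$ of the integral of $f(x/N)$ against each term.

\emph{High frequencies.} For a flat branch $j$ let $\pi_{j,n}$ be the finitely supported measure with
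\[
\widehat{\pi_{j,n}}(s)=\frac1n\sum_{l=0}^{n-1}e^{-il\tau_js}W(s)^l\,.
\]
By \eqref{branches}, the squared Hilbert--Schmidt norm of $\widehat{\pi_{j,n}}(s)-P_j(s)$ equals
\[
\sum_{j'\ne j}\frac1{n^2}\sum_{l,l'=0}^{n-1}e^{i(l-l')(\theta_{j'}(s)-\tau_js)}\tr P_{j'}(s)\,.
\]
Integrate over an interval $J$ with $|J|\le1$. For $l\ne l'$ the summand gives $O(|l-l'|^{-\varepsilon})$: by Lemma \ref{dispersion} if $j'$ is curved, and because $\tau_{j'}\ne\tau_j$ if $j'$ is flat. By the Cauchy--Schwarz inequality,
\begin{equation}\label{ergodic}
\int_J\|\widehat{\pi_{j,n}}-P_j\|\,ds\lesssim n^{-\varepsilon/2}\,.
\end{equation}
Let $\omega$ list the eigenvalues of $A$, $B$ and $C$. Then $\pi_{j,2n}-\pi_{j,n}$ is supported in $\Gamma_{2n}$, so \eqref{ergodic} and Lemma \ref{high} give
\begin{equation}\label{cauchy}
\|\pi_{j,2n}^\sharp-\pi_{j,n}^\sharp\|_*\lesssim n^{-\gamma\varepsilon/2}\log(2n)\lesssim n^{-\gamma\varepsilon/3}\,.
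\end{equation}
Now let $n$ be the largest power of $2$ not exceeding $N$. The measure $m:=m_N-\sum_{j\ \rm flat}\delta_{N\tau_j}*\pi_{j,n}$ is supported in $\Gamma_N$, and
\[
\widehat m=\sum_{j\ \rm curved}e^{iN\theta_j}P_j+\sum_{j\ \rm flat}e^{iN\theta_j}(P_j-\widehat{\pi_{j,n}})
\]
is uniformly bounded. Lemma \ref{dispersion} and \eqref{ergodic} give $[m]\lesssim N^{-\varepsilon/2}$. We apply Lemma \ref{high} to $m$ and sum \eqref{cauchy} over the powers of $2$ between $R$ and $n$. The result is
\begin{equation}\label{highfinal}
\Big\|m_N^\sharp-\sum_{j\ \rm flat}\delta_{N\tau_j}*\pi_{j,R}^\sharp\Big\|_*\lesssim R^{-\gamma\varepsilon/3}\,.
\end{equation}
It remains to add $m_N*\varphi$, whose Fourier transform is $\sum_j\chi e^{iN\theta_j}P_j$.

\emph{Flat branches.} Let $\zeta_j$ be the Schwartz function with $\widehat{\zeta_j}=\chi P_j$. The finite measure $\sigma_{j,R}:=\pi^\sharp_{j,R}+\zeta_j\,dx$ has total mass $P_j(0)$, and the term of the branch $j$ is $\delta_{N\tau_j}*\sigma_{j,R}$. By dominated convergence, as $N\to\infty$ the integral $\int f(\tau_j+x/N)\,d\sigma_{j,R}(x)$ tends to
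\[
f(\tau_j-)\,\sigma_{j,R}((-\infty,0))+f(\tau_j)\,\sigma_{j,R}(\{0\})+f(\tau_j+)\,\sigma_{j,R}((0,\infty))\,.
\]
By \eqref{cauchy}, $\sigma_{j,R}$ is Cauchy for $\|\cdot\|_*$ as $R\to\infty$. Hence these three matrices have limits $L_j^-,L_j^0,L_j^+$, whose sum is $P_j(0)$.

\emph{Curved branches.} We omit the index $j$, so that now $n=n_j$. For $0<r\le1$ and $r/2\le r'\le r$, define $h$ by
\[
\widehat h(s)=\big(\chi(s/r)-\chi(s/r')\big)e^{iN\theta(s)}P(s)\,.
\]
This is supported in $r/2\le|s|\le2r$. Plancherel's theorem gives $\|h\|_2\lesssim r^{1/2}$, and van der Corput's lemma gives $\|h\|_\infty\lesssim r(Nr^n)^{-1/2}$. Moreover $h*\varphi_{r/4}=0$, so that $\int gh=\int(g-g*\varphi_{r/4})h$ for bounded Borel $g$. From \eqref{smoothing} and \eqref{interp} we get $\|h\,dx\|_*\lesssim(Nr^n)^{-\gamma/2}$.

Summing over the dyadic scales from $r=1$ down to $RN^{-1/n}$, we may replace $\chi e^{iN\theta}P$ by $\chi(N^{1/n}s/R)e^{iN\theta}P$, with an error $O(R^{-n\gamma/2})$. The integral of $f(x/N)$ against the remaining term is
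\[
\int f(\tau+N^{1/n-1}y)\,w_{N,R}(y)\,dy\,,\qquad
\widehat{w_{N,R}}(t)=\chi(t/R)\,e^{iN(\theta(s)-\tau s)}P(s)\Big|_{s=tN^{-1/n}}\,.
\]
As $N\to\infty$, $\widehat{w_{N,R}}$ converges in $C_c^\infty$ to $\widehat{w^{(R)}}P(0)$, where $\widehat{w^{(R)}}(t):=\chi(t/R)e^{ict^n}$. Thus $w_{N,R}\to w^{(R)}P(0)$ in $L^1$, and the integral tends to
\[
\Big(f(\tau-)\int_{-\infty}^0w^{(R)}+f(\tau+)\int_0^\infty w^{(R)}\Big)P(0)\,.
\]
We have $\int w^{(R)}=1$ and ${\rm p.v.}\int e^{ity}dt/t=i\pi\sgn y$. Since $n$ is odd,
\[
\int_0^\infty w^{(R)}=\frac12+\frac1\pi\int_0^\infty\chi(t/R)\sin(ct^n)\frac{dt}t\ \longrightarrow\ \frac12+\frac{\sgn c}{2n}\qquad(R\to\infty)\,.
\]
Together with \eqref{highfinal} and the flat terms, this proves (b) and (c).
\end{proof}

\subsection{Main result in infinite dimension}\label{Sinf}

Let now $A,B$ be arbitrary selfadjoint operators in $\sH$. We write $f^x(\lambda):=f(\lambda-x)$.

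\begin{definition}
$\cM_2(\bR)$ is the space of locally finite complex Radon measures $\nu$ such that $\sum_{n\in\bZ}|\nu|([n,n+1))^2<\infty$, and $\cF_2(\bR):=\{\widehat\nu\:|\:\nu\in\cM_2(\bR)\}$. \hfill$\blacksquare$
\end{definition}

The space $\cF_2(\bR)$ contains $\cF(\bR)$, $L^2(\bR)$, and all periodic locally square integrable functions. The next lemma is a vector-valued form of the Wiener--Holland inequality \cite{FS}.

\begin{lemma}\label{holland}
Let $\nu\in\cM_2(\bR)$ and let $u:\bR\to\sH$ be bounded and Borel. As $R\to\infty$, the functions $x\mapsto\int_{[-R,R]}e^{-itx}u(t)d\nu(t)$ converge in $L^2_{\rm loc}(\bR;\sH)$ to a limit $I_\nu u$. For each bounded interval $J$,
\begin{equation}\label{amalgam}
\int_J\|I_\nu u(x)\|^2dx\lesssim\sum_nb_n^2\,,\qquad b_n:=\int_{[n,n+1)}\|u\|\,d|\nu|\,,
\end{equation}
with a constant depending only on $|J|$. In particular, if $u_l\to0$ pointwise and boundedly, then $I_\nu u_l\to0$ in $L^2(J;\sH)$, uniformly in the position of $J$.
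\end{lemma}

\begin{proof}
Take a Schwartz function $w\ge1_J$. For compactly supported $u$, expanding the square gives
\[
\int w\,\|I_\nu u\|^2dx\le\iint|\widehat w(t-t')|\,\|u(t)\|\,\|u(t')\|\,d|\nu|(t)\,d|\nu|(t')\lesssim\sum_{n,n'}\frac{b_nb_{n'}}{1+|n-n'|^2}\lesssim\sum_nb_n^2\,.
\]
Translating $w$ does not change $|\widehat w|$. The other claims follow from this bound by dominated convergence.
\end{proof}

Hence each $f=\widehat\nu\in\cF_2(\bR)$ is uniformly locally square integrable. We fix a Borel representative. In agreement with \eqref{TNnu}, for $\psi\in\sH$ and almost every $x$ we define
\begin{equation}\label{defgen}
T_N(f^x)\psi:=I_\nu\big(W(\cdot/N)^N\psi\big)(x)\,.
\end{equation}

\begin{theorem}\label{general}
Let $A,B$ be selfadjoint and let $A+B$ be essentially selfadjoint, with closure $C$. If $f\in\cF_2(\bR)$ and $\psi\in\sH$, then $\psi\in D(f^x(C))$ for almost every $x$, and
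\begin{equation}\label{mean}
\lim_{N\to\infty}\ \sup_{y\in\bR}\int_y^{y+1}\|T_N(f^x)\psi-f^x(C)\psi\|^2dx=0\,.
\end{equation}
\end{theorem}

\begin{proof}
For Borel $g$, the spectral theorem and Tonelli's theorem give
\[
\int_y^{y+1}\|g^x(C)\psi\|^2dx\le\|\psi\|^2\sup_z\int_z^{z+1}|g|^2\,,
\]
where the norm on the left is $+\infty$ off the domain. The choice $g=f$ proves the claim on domains. Next take for $g$ the Fourier transform of $1_{\{|t|>R\}}\nu$. The right-hand side tends to $0$ as $R\to\infty$, by Lemma \ref{holland}. Therefore $f^x(C)\psi=I_\nu(t\mapsto e^{itC}\psi)(x)$ almost everywhere. By Trotter's formula \cite[Theorem VIII.31]{RS}, $W(t/N)^N\psi-e^{itC}\psi\to0$ pointwise and boundedly. Lemma \ref{holland} now gives \eqref{mean}.
\end{proof}

\begin{remark}\label{consistent}
{\bf(1)} If $f\in\cF(\bR)$, the functions $x\mapsto T_N(f^x)\psi$ are equicontinuous, so \eqref{mean} gives back \eqref{formula}.

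\noindent{\bf(2)} For a finite measure $m$, truncation of $\nu$ shows that $\int f^xdm=I_\nu\widehat m(x)$ almost everywhere. Hence \eqref{defgen} agrees with \eqref{mN}. It also agrees with the general definition of \eqref{TN} in \cite{DMM}, where finite-rank projectors $Q_n\to I$ are inserted between the PVMs. Indeed, with the same insertions $\langle\phi|W(t/N)^N\psi\rangle$ converges boundedly as $n\to\infty$. By Lemma \ref{holland}, the regularized integrals of $f^x$ tend to $\langle\phi|T_N(f^x)\psi\rangle$ in $L^2_{\rm loc}(dx)$.

\noindent{\bf(3)} If $A,B$ are bounded, those regularized integrals involve $f^x$ only on a fixed compact set. Cutting $f$ off, we obtain convergence in $L^2_{\rm loc}(dx)$ for every $f\in L^2_{\rm loc}(\bR)$, in particular for all bounded Borel functions. \hfill$\blacksquare$
\end{remark}

\section{An application: the PVM of $\overline{A+B}$ without smoothing}\label{S3}

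\begin{theorem}\label{PVM}
Let $A,B,C$ be as in Theorem \ref{general}, let $\psi\in\sH$, and let $\alpha<\beta$.
\begin{itemize}
\item[{\bf(a)}] If $\dim\sH<\infty$ and $\alpha,\beta\notin\sigma(C)$, then
\[
P^{(C)}_{[\alpha,\beta)}=\lim_{N\to\infty}\ \sum_{\alpha\le\frac1N\sum_n(\lambda_n+\mu_n)<\beta}P^{(A)}_{\lambda_1}P^{(B)}_{\mu_1}\cdots P^{(A)}_{\lambda_N}P^{(B)}_{\mu_N}\,.
\]
\item[{\bf(b)}] For every Borel set $E$ of finite Lebesgue measure,
\[
\Delta_N:=\int_\bR\|T_N(1_{E+x})\psi-P^{(C)}_{E+x}\psi\|^2dx\longrightarrow0\,.
\]
\item[{\bf(c)}] If $A,B$ are bounded and $E=[\alpha,\beta)$, then $\Delta_N\lesssim N^{-2/3}\|\psi\|^2$. Consequently $T_{n^2}(1_{E+x})\psi\to P^{(C)}_{E+x}\psi$ for almost every $x$, as $n\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) is a case of Theorem \ref{finite}. For (b) write $1_E=\widehat g$ with $g\in L^2(\bR)$. By Plancherel's theorem,
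\[
\Delta_N=2\pi\int|g(t)|^2\,\|W(t/N)^N\psi-e^{itC}\psi\|^2dt\,,
\]
which tends to $0$. In (c) we have $|g(t)|\le1/|t|$. Taylor's formula gives $\|\widetilde W(s)-e^{isC}\|\lesssim|s|^3$, and $W(s)^N=e^{-isB/2}\widetilde W(s)^Ne^{isB/2}$. Therefore
\[
\|W(t/N)^N-e^{itC}\|\lesssim\min\{1,|t|/N\}+\min\{1,|t|^3/N^2\}\,,
\]
and $\Delta_N\lesssim(N^{-1}+N^{-2/3})\|\psi\|^2$. The last claim follows from $\sum_n\Delta_{n^2}<\infty$.
\end{proof}

\begin{example}
The condition on the endpoints in (a) is needed. For the Pauli matrices $A=\sigma_z$, $B=\sigma_x$, the branches are $\pm\theta$ with $\cos\theta(s)=\cos^2s$. Thus $\theta(s)=\sqrt2\,(s-s^3/12+\cdots)$, and Theorem \ref{finite} gives
\[
\lim_{N\to\infty}T_N(1_{[\sqrt2,\infty)})=\tfrac13\,P^{(C)}_{\{\sqrt2\}}\,.
\]
The other two thirds of the projector come from averages just below $\sqrt2$. \hfill$\blacksquare$
\end{example}

\section{Counterexamples}\label{S4}

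We now show that the restrictions in Theorems \ref{finite} and \ref{general} are necessary.

\subsection{The exponent $p=2$ fails for every non-commuting pair}

\begin{theorem}\label{holder}
If $A,B$ are Hermitian matrices with $AB\ne BA$, then \eqref{formula} fails for some $f$ which is H\"older continuous of order $1/2$, and hence of finite $2$-variation on compact intervals.
\end{theorem}

\begin{proof}
The coefficient of $s^4$ in $\tr W(s)-\tr e^{isC}$ is $\frac1{24}\tr([A,B]^*[A,B])\ne0$. So there is a curved branch $(\theta,P)$. Choose $s_0$ with $\theta''(s_0)\ne0$, and a compact interval $J$ around it on which $\theta''\ne0$ and $\|P(s)-P(s_0)\|\le1/4$. Take a smooth $\eta\ge0$ supported in $J$ with $\int\eta=1$, and set
\[
f_N(x):=\int\eta(s)e^{iN(sx-\theta(s))}ds\,.
\]
Van der Corput's lemma gives $\|f_N\|_\infty\lesssim N^{-1/2}$ and $\|f_N'\|_\infty\lesssim N^{1/2}$. A unit vector $v$ in the range of $P(s_0)$ satisfies $\|e^{-iN\theta(s)}W(s)^Nv-v\|\le1/2$ on $J$. Since $T_N(f_N)=\int\eta\,e^{-iN\theta}W^Nds$, it follows that $\|T_N(f_N)\|\ge1/2$.

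Put $E_N(g):=T_N(g)-g(C)$. Each $E_N$ is continuous for the uniform norm, and $E_N(g)\to0$ for Schwartz $g$. We can therefore choose $N_l\ge4N_{l-1}$ inductively so that
\[
\|E_{N_l}(f_{N_l})\|\ge\tfrac4{10}\,,\qquad\Big\|E_{N_l}\Big(\sum_{i<l}f_{N_i}\Big)\Big\|\le\tfrac1{10}\,,\qquad\|E_{N_i}(f_{N_l})\|\le\tfrac{2^{-l}}{10}\quad(1\le i<l)\,.
\]
Then $f:=\sum_lf_{N_l}$ has $\|E_{N_l}(f)\|\ge1/5$ for all $l$, and
\[
|f(x)-f(y)|\lesssim\sum_l\min\{N_l^{-1/2},N_l^{1/2}|x-y|\}\lesssim|x-y|^{1/2}\,.\qedhere
\]
\end{proof}

\subsection{The class $\cF(\bR)$ is maximal for a fixed function and all pairs}

Let $(A,B)$ be a countable orthogonal sum of pairs of Hermitian matrices. Then $A+B$ is essentially selfadjoint. For any $f$, we understand $T_N(f)$ as the orthogonal sum of the corresponding matrices. This is the definition of \cite{DMM} when $Q_n$ projects onto the first $n$ blocks.

\begin{theorem}\label{maximal}
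Let $f$ be a bounded Borel function. Suppose that, for every such pair, $T_N(f)$ is bounded for large $N$ and \eqref{formula} holds. Then $f\in\cF(\bR)$.
\end{theorem}

\begin{proof}
There are $N$ and $K$ such that $\|T_N(f)\|\le K$ for all pairs of matrices. Otherwise a suitable orthogonal sum would make every $T_N(f)$ unbounded.

Take $A=N\,{\rm diag}(x_1,\dots,x_k)$ and $B=-e^{i\epsilon X}Ae^{-i\epsilon X}$, with $X$ Hermitian and unitary. Then $T_N(f)$ is a trigonometric polynomial in $\epsilon$ of degree at most $2N$. We have
\[
\partial_\epsilon W(s)^N|_{\epsilon=0}=iN(e^{isA}Xe^{-isA}-X)\,,
\]
so $\partial_\epsilon T_N(f)|_{\epsilon=0}$ has entries $iN(f(x_j-x_l)-f(0))X_{jl}$. By Bernstein's inequality its norm is at most $2NK$. Every Hermitian contraction is a convex combination of Hermitian unitaries. Hence, with $K':=4K+2|f(0)|$,
\[
\big\|\big(f(x_j-x_l)Y_{jl}\big)\big\|\le K'\|Y\|\quad\mbox{for every matrix }Y\,.
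\]
Passing to an off-diagonal block, the same holds with $f(y+(j-l)r)$ in place of $f(x_j-x_l)$, for any $y\in\bR$ and $r>0$. By finite sections it holds on $\ell^2(\bZ)$.

Let $\widehat h\in C_c^\infty(-\pi/r,\pi/r)$. The norm of a Toeplitz matrix on $\ell^2(\bZ)$ is the supremum of the modulus of its symbol. By Poisson summation, $Y_{jl}=r\,h(y+(j-l)r)$ has norm $\|\widehat h\|_\infty$. Evaluating the symbol of the entrywise product at $0$, we get $|r\sum_n(fh)(y+nr)|\le K'\|\widehat h\|_\infty$. Averaging over $y\in[0,r]$ gives $|\int fh|\le K'\|\widehat h\|_\infty$. As $r$ is arbitrary, Riesz' theorem provides a finite measure $\nu$ such that $g:=f-\widehat\nu$ vanishes outside a null set $Z$.

The function $g$ satisfies \eqref{formula} for matrices. Given $x_0$, choose $r>0$ such that $x_0+r({\mathbb Q}-\sqrt2)$ misses $Z$; almost every $r$ does. For $A=x_0+r(\sigma_z-\sqrt2)$ and $B=r\sigma_x$ we have $T_N(g)=0$ for all $N$, while $x_0\in\sigma(C)$. Thus $g(x_0)=0$, and $f=\widehat\nu$ everywhere.
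\end{proof}

\subsection{The exact classes for mean and almost everywhere convergence}

Let $f=\widehat\nu\in L^2_{\rm loc}(\bR)$, where $|\nu|([-R,R])$ grows at most polynomially. Then $x\mapsto T_N(f^x)\psi$ always exists as the $\sH$-valued distribution $\rho\mapsto\int\widehat\rho(-t)W(t/N)^N\psi\,d\nu(t)$.

\begin{theorem}\label{exact}
For such an $f$ there are selfadjoint $A,B$ with $A+B$ essentially selfadjoint, and a vector $\psi$, with the following property.
\begin{itemize}
\item[{\bf(a)}] If $f\in\cF_2(\bR)\setminus\cF(\bR)$, then $\limsup_N\|T_N(f^x)\psi\|=\infty$ for almost every $x$.
\item[{\bf(b)}] If $f\notin\cF_2(\bR)$, then $\limsup_N\int_{-1}^1\|T_N(f^x)\psi\|^2dx=\infty$. (The integral is $\infty$ if the distribution is not in $L^2$.)
\end{itemize}
\end{theorem}

\begin{proof}
For a real $\Theta\in C^\infty(\bR)$, consider $B:=i\,d/dy$ and $A:=-e^{-i\Theta}Be^{i\Theta}$ in $L^2(\bR,dy)$. On $C_c^\infty(\bR)$ their sum is multiplication by $\Theta'$, so it is essentially selfadjoint. Moreover $W(t/N)^N$ is multiplication by
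\begin{equation}\label{model}
\exp\big\{iN(\Theta(y+t/N)-\Theta(y))\big\}\,.
\end{equation}

For a real $\vartheta\in C_c^\infty(\bR\setminus\{0\})$ define the continuous function
\[
h_\vartheta(x):=\int e^{-itx}(e^{i\vartheta(t)}-1)\,d\nu(t)\,.
\]
We claim that $\sup_\vartheta|h_\vartheta(x_0)|=\infty$ for each $x_0$ in case (a), and that $\sup_\vartheta\|h_\vartheta\|_{L^2(-1,1)}=\infty$ in case (b), where we set $x_0=0$. Suppose that the supremum is $K<\infty$. By approximation $|\nu|$-almost everywhere, the bound extends to bounded real Borel $\vartheta$ supported in a compact set $E\not\ni0$. Write $e^{-itx_0}d\nu=e^{-i\beta}d|\nu|$, and subtract the functions $h_\vartheta$ for $\vartheta=\beta1_E$ and $\vartheta=(\beta+\pi)1_E$. This shows that $x\mapsto\int_Ee^{-it(x-x_0)}d|\nu|(t)$ obeys the bound $K$. In case (a) we get $|\nu|(E)\le K$ for all $E$, so $\nu$ is finite, a contradiction. In case (b), the Fourier transform of $(1-|x|)_+$ is non-negative, and at least $1/2$ on $[-1,1]$. Hence
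\[
\tfrac12\sum_n|\nu|(E\cap[n,n+1))^2\le\int(1-|x|)_+\Big|\int_Ee^{-itx}d|\nu|(t)\Big|^2dx\le K^2\,,
\]
so $\nu\in\cM_2(\bR)$, again a contradiction.

(a) Fix $n\ge1$. By the claim and compactness, there are $\vartheta_1,\dots,\vartheta_M$ with $\max_j|h_{\vartheta_j}|\ge4^n$ on $[-n,n]$. For a large integer $L\ge n$, the function
\[
\Theta_n(y):=\sum_{j=1}^ML^{-j}\vartheta_j(L^jy)
\]
is supported in $(-1,1)$. Let $\psi_n$ be a unit vector supported in $|y|\le L^{-M-1}$, and let $\Theta$ agree with $\Theta_n$ on $[-1,1]$. For fixed $t$ and $j$, with $N=L^j$ and $L$ large, \eqref{model} equals $e^{i\vartheta_j(t+L^jy)}$ on the support of $\psi_n$. Hence $\|W(t/N)^N\psi_n-e^{i\vartheta_j(t)}\psi_n\|\to0$ as $L\to\infty$, uniformly in $\Theta$. By Lemma \ref{holland} we can fix $L$ so that, for every such $\Theta$,
\[
\sum_{j=1}^M\int_{-n}^n\big\|T_{L^j}(f^x)\psi_n-\big(f(-x)+h_{\vartheta_j}(x)\big)\psi_n\big\|^2dx\le2^{-n}\,.
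\]
Now take $\Theta:=\sum_n\Theta_n(\cdot-3n)$ and $\psi:=\sum_n2^{-n}\psi_n(\cdot-3n)$. The operators \eqref{model} preserve supports. Therefore
\[
\sup_{N\ge n}\|T_N(f^x)\psi\|\ge2^{-n}\big(4^n-|f(-x)|-1\big)
\]
for all $x\in[-n,n]$ outside a set of measure at most $2^{-n}$. The Borel--Cantelli lemma concludes.

(b) By the claim, for each $n$ there are $\vartheta$ and $\rho\in C_c^\infty(-1,1)$ with $\|\rho\|_2=1$ such that
\[
\Big|\int\widehat\rho(-t)e^{i\vartheta(t)}d\nu(t)\Big|=\Big|\int\rho(x)\big(f(-x)+h_\vartheta(x)\big)dx\Big|>4^n\,.
\]
Repeat the construction with $M=1$, fixing $L$ by dominated convergence for the finite measure $|\widehat\rho(-t)|\,d|\nu|(t)$. The distribution $T_L(f^x)\psi$ then takes on $\rho$ a value of norm at least $2^n$.
\end{proof}

\subsection{Finite spectra do not suffice: divergence inside a spectral gap}

If $A$ and $B$ have finite spectra, the sums in Theorem \ref{PVM}(a) make sense in any dimension. One might expect that formula to survive, at least for almost all endpoints outside $\sigma(C)$. It does not.

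\begin{theorem}\label{gap}
There are selfadjoint $A,B$ with $\sigma(A)\subset\{\pm3,\pm7\}$ and $\sigma(B)\subset\{\pm2\}$, a vector $\psi$, and $\epsilon\in(0,1)$ such that $\sigma(C)\cap(-1,1)=\varnothing$ and
\[
T_N(1_{(-\infty,\alpha]})\psi\not\longrightarrow P^{(C)}_{(-\infty,\alpha]}\psi\quad\mbox{for almost every }\alpha\in(-\epsilon,\epsilon)\,.
\]
\end{theorem}

\begin{proof}
The gap follows from $\|C\phi\|\ge\|A\phi\|-\|B\phi\|\ge\|\phi\|$. On $\ell^2(\bZ)$ let $Se_n=e_{n+1}$ and $De_n=d_ne_n$ with $d_n=\pm\epsilon$. Choose the signs constant on rapidly growing blocks, so that $a_N:=d_0+\dots+d_{N-1}$ satisfies $\limsup a_N/N=\epsilon$ and $\liminf a_N/N=-\epsilon$. The unitaries $V(s):=Se^{isD}$ obey $V(s)^Ne_0=e^{isa_N}e_N$. We shall construct $A$, $B$ and a real-analytic family of operators $G(s):\ell^2(\bZ)\to\sH$, defined near $s_0:=\pi/4$, with
\begin{equation}\label{intertwine}
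W(s)G(s)=G(s)V(s)\,,\qquad G(s)^*G(s_0)=I\,.
\end{equation}

\emph{Four kernels.} The functions
\[
Z_1(s,t):=\frac{\sin2t-e^{i(t-s)D}\sin2s}{\sin2(t-s)}\,,\qquad Z_2(s,t):=\frac{e^{i(t-s)D}\sin2t-\sin2s}{\sin2(t-s)}
\]
are holomorphic near $(s_0,s_0)$, because the numerators vanish for $s=t$. At that point they equal $-iD/2$ and $iD/2$. For real arguments $Z_2(s,t)=Z_1(t,s)^*$. Collecting the coefficients of $e^{i(t-s)D}$ and of $I$, one checks that
\begin{equation}\label{trig}
e^{i(t-s)D}-e^{2it}Z_1-e^{2is}Z_2+e^{2i(s+t)}I=0\,.
\end{equation}
Define operators $R_\lambda(s,t)$, $\lambda\in\{\pm3,\pm7\}$, by the linear system
\begin{equation}\label{system}
\begin{gathered}
\sum_\lambda R_\lambda=I\,,\qquad\sum_\lambda\frac{e^{i(s-t)\lambda}-1}{i(s-t)}R_\lambda=0\,,\\
\sum_\lambda e^{is\lambda}R_\lambda=V(s)Z_1\,,\qquad\sum_\lambda e^{-it\lambda}R_\lambda=Z_2V(t)^{-1}\,.
\end{gathered}
\end{equation}
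At $(s_0,s_0)$ the rows of its scalar matrix span the functions $1$, $\cos(\pi\lambda/4)$, $\lambda$, $\sin(\pi\lambda/4)$. At $\lambda=3,7$, the two even ones are proportional to $(1,1)$ and $(-1,1)$, and the two odd ones to $(3,7)$ and $(1,-1)$. So the matrix is invertible, and \eqref{system} has a unique solution, holomorphic near $(s_0,s_0)$. Uniqueness gives $R_\lambda(t,s)^*=R_\lambda(s,t)$ for real $s,t$. At $(s_0,s_0)$ the right-hand side $(I,0,0,0)$ has the solution $R_\lambda=I/4$. Thus $R_\lambda(s_0,s_0)=I/4+O(\epsilon)$, and we fix $\epsilon$ so small that these operators are $\ge I/8$.

\emph{The operator $A$.} Expand $R_\lambda(s,t)=\sum_{m,n\ge0}R_\lambda^{mn}(s-s_0)^m(t-s_0)^n$, so that $(R_\lambda^{mn})^*=R_\lambda^{nm}$. Let $U$ be the unilateral shift on $\ell^2(\bN_0)$. For small $r>0$, the norm convergent series
\[
{\bf R}_\lambda:=\sum_{m,n\ge0}r^{m+n}R_\lambda^{mn}\otimes U^mU^{*n}
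\]
is selfadjoint and within $O(r)$ of $R_\lambda^{00}\otimes I$. We fix $r$ so that all ${\bf R}_\lambda$ are positive. From now on $s,t\in J:=(s_0-r,s_0+r)$. The vectors $\xi(s):=\big((s-s_0)^n/r^n\big)_{n\ge0}$ satisfy $rU^*\xi(s)=(s-s_0)\xi(s)$. Hence the operators $G_\lambda(s)v:={\bf R}_\lambda^{1/2}(v\otimes\xi(s))$ satisfy
\[
G_\lambda(s)^*G_\lambda(t)=\kappa\,R_\lambda(s,t)\,,\qquad\kappa=\kappa(s,t):=\langle\xi(s)|\xi(t)\rangle\,.
\]
Let $\sH$ be the sum of four copies of $\ell^2(\bZ)\otimes\ell^2(\bN_0)$, labelled by $\lambda$. Let $A$ be multiplication by $\lambda$ on the copy $\lambda$, and put $G(s)v:=(G_\lambda(s)v)_\lambda$.

\emph{The operator $B$.} Put $F(s):=e^{-isA}G(s)V(s)$. The system \eqref{system} gives
\[
\begin{gathered}
G(s)^*G(t)=\kappa I\,,\qquad F(s)^*F(t)=\kappa\,e^{i(t-s)D}\,,\\
F(s)^*G(t)=\kappa Z_1\,,\qquad G(s)^*F(t)=\kappa Z_2\,.
\end{gathered}
\]
Therefore \eqref{trig} says that
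\[
\big(F(s)-e^{-2is}G(s)\big)^*\big(F(t)-e^{2it}G(t)\big)=0\,.
\]
Let $\Pi$ project onto the closed span of the ranges of $F(s)-e^{-2is}G(s)$, $s\in J$. Then $(I-\Pi)F(s)=e^{-2is}(I-\Pi)G(s)$ and $\Pi F(s)=e^{2is}\Pi G(s)$. With $B:=4\Pi-2I$ this reads $F(s)=e^{isB}G(s)$. Since $\kappa(s,s_0)=1$, we have proved \eqref{intertwine}.

\emph{Divergence.} Take the unit vector $\psi:=G(s_0)e_0$. By \eqref{intertwine} and the unitarity of $W(s)$,
\[
\langle G(s)e_N|W(s)^N\psi\rangle=e^{isa_N}\,.
\]
The spectra of $A,B$ consist of integers, so $W(s)^N=\sum_{l\in\bZ}e^{ils}m_N(\{l\})$ with $\|m_N(\{l\})\|\le1$. Integrate the last display against $\eta(s)e^{-isa_N}$, where $\eta\in C_c^\infty(J)$ and $\int\eta=1$. Two integrations by parts give, uniformly in $N$,
\[
1\lesssim\sum_{l\in\bZ}\frac{\|m_N(\{l\})\psi\|}{1+|l-a_N|^2}\,.
\]
Hence there are $c,K>0$ and integers $l_N$ with $|l_N-a_N|\le K$ and $\|m_N(\{l_N\})\psi\|\ge2c$.

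The function $\alpha\mapsto T_N(1_{(-\infty,\alpha]})\psi$ is constant on the intervals $[l/N,(l+1)/N)$, and its jump at $l_N/N$ has norm at least $2c$. On one of the two adjacent intervals, say $J_N$, it is therefore at distance at least $c$ from $\phi:=P^{(C)}_{(-\infty,0]}\psi$. Put
\[
\Omega_n:=\{\alpha\in(-\epsilon,\epsilon)\:|\:\|T_N(1_{(-\infty,\alpha]})\psi-\phi\|<c\mbox{ for all }N\ge n\}\,.
\]
If $|\alpha|<\epsilon$, then $a_N-N\alpha$ changes sign infinitely often, in steps smaller than $2$. So, for infinitely many $N$, the interval $J_N$ lies within distance $(K+3)/N$ of $\alpha$. It has length $1/N$ and misses $\Omega_n$ when $N\ge n$. Thus $\Omega_n$ contains none of its density points, and it is a null set by Lebesgue's density theorem. Since $P^{(C)}_{(-\infty,\alpha]}\psi=\phi$ for $|\alpha|<1$, convergence can hold only on the null set $\bigcup_n\Omega_n$.
\end{proof}

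\begin{remark}
In this example $T_N(1_{(-\infty,\alpha]})=T_N(1_{[-20,0)+\alpha})$ for irrational $\alpha\in(-1,1)$. So the subsequence $N=n^2$ in Theorem \ref{PVM}(c) cannot be replaced by the full sequence. \hfill$\blacksquare$
\end{remark}

\section{On the physical interpretation}

In \cite{DMM} the products of projectors in \eqref{TN} are read as amplitudes of histories. In these terms, Theorem \ref{PVM}(a) says that the proposition ``$A+B$ lies in $[\alpha,\beta)$'' is the limit of the coherent sum of exactly those histories whose average lies in $[\alpha,\beta)$.

The variable $x$ of Theorem \ref{general} is the position of a von Neumann pointer. Prepare the pointer with wave function $f(-x)$, where $f\in L^2(\bR)$. Couple it alternately to $B$ and $A$, $N$ times each and with strength $1/N$. The final joint state is $x\mapsto T_N(f^x)\psi$, whereas a direct coupling to $C$ gives $x\mapsto f^x(C)\psi$. The mean square over $x$ measures the distance between these two states. Related alternating couplings appear in \cite{PBGM}.

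\section{Summary}

For matrices, the formula of \cite{DMM} extends to functions of finite $p$-variation that are continuous at the eigenvalues of the sum. For non-commuting pairs this is true precisely when $p<2$. For general pairs the formula extends to $\cF_2(\bR)$ in mean square over translations. The mean is unavoidable: without it $\cF(\bR)$ is maximal, and indicator functions can fail on a set of thresholds of positive measure even for observables with finitely many outcomes. Theorem \ref{gap} concerns the strong topology, as does \eqref{formula}. We do not know whether, for bounded $A$ and $B$, each matrix element converges at almost every threshold.

\appendix
\section{Proof of the technical lemmas}\label{App}

\noindent{\bf Proof of Lemma \ref{dispersion}.}
Let $\mathscr R$ be the ring of finite sums $\sum_\iota b_\iota e^{i\beta_\iota s}$ with $b_\iota\in\bC$ and distinct $\beta_\iota\in\bR$. It is closed under differentiation and its elements are bounded. Within the field of quotients of real-analytic functions $\bR\to\bC$, the elements algebraic over $\mathscr R$ form a field $\mathscr A$. Differentiating the minimal polynomial of an element shows that $\mathscr A$ is closed under differentiation.

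The functions $z_j:=e^{i\theta_j}$ are distinct roots of $\det(z-W)$. Furthermore
\[
P_j=\prod_{j'\ne j}\frac{W-z_{j'}}{z_j-z_{j'}}\,,\qquad\theta_j'=-i\,\frac{z_j'}{z_j}\,.
\]
For a curved branch, $1/\theta_j''$ and the entries of $P_j'$ thus lie in $\mathscr A$. If $v$ solves a polynomial equation over $\mathscr R$ with leading coefficient $a\ne0$, then $av$ solves a monic equation with bounded coefficients, and so $av$ is bounded. Multiplying the relevant leading coefficients, we obtain a non-zero $u\in\mathscr R$ with
\begin{equation}\label{u}
|u|\lesssim|\theta_j''|\,,\qquad|u|\,\|P_j'\|\lesssim1\qquad\mbox{on }\bR\,.
\end{equation}
We normalize it so that $|u'|\le1$. Let $r$ be its number of terms.

The Tur\'an--Nazarov inequality \cite{Nazarov} states that, for an interval $J$ of length $1$ and a measurable $E\subset J$ with $|E|>0$,
\[
\sup_J|u|\le(K_0/|E|)^{r-1}\sup_E|u|\,,
\]
where $K_0$ is an absolute constant. Also $\sup_J|u|\gtrsim\sum_\iota|b_\iota|$ uniformly in the position of $J$. Indeed, norms on the span of these $r$ exponentials are equivalent, and translations preserve the $|b_\iota|$. Hence, uniformly for $|J|\le1$,
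\begin{equation}\label{sublevel}
|\{s\in J\:|\:|u(s)|\le2\eta\}|\lesssim\eta^{1/r}\,.
\end{equation}

Put $\eta:=|l|^{-1/4}$ and cut $J$ into at most $2/\eta$ intervals of length at most $\eta$. On each of them, either $|u|\le2\eta$ throughout or $|u|\ge\eta$ throughout. Those of the first kind contribute $O(\eta^{1/r})$ in total, by \eqref{sublevel}. On one of the second kind, \eqref{u} gives $|l\theta_j''|\gtrsim|l|\eta$ and $\int\|P_j'\|\lesssim1$. By van der Corput's lemma it contributes $O((|l|\eta)^{-1/2})$. The sum is $O(|l|^{-1/(4r)}+|l|^{-1/8})$. \hfill$\Box$

\medskip
For Lemma \ref{high} we first count the scales at which the set $\Gamma:=\Gamma_L\cup\bZ$ has structure. Call an integer $j\ge0$ {\bf active} if some two points of $\Gamma$ have their distance in $[2^{-j-1},2^{-j+1}]$.

\begin{lemma}\label{count}
The number of active integers is $O(\log L)$, with a constant depending only on $\omega$.
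\end{lemma}

\begin{proof}
Suppose that $M$ active integers are congruent modulo $3$, and pick a corresponding distance for each. In decreasing order, each distance is at most half of the previous one. Their $2^M$ subset sums are therefore distinct. Each distance has the form $n\cdot\omega+n_0$ with integer coefficients of size $O(L)$. Hence $2^M\lesssim(ML)^{d+1}$, which gives $M\lesssim\log L$.
\end{proof}

\noindent{\bf Proof of Lemma \ref{high}.}
Let $\|f\|_{\cV_p}\le1$ and put $g(y):=f\big(\min(\Gamma\cap[y,\infty))\big)$. The inner map is monotone, so $v_p(g)\le1$. It maps each interval $[n,n+1]$ into itself, so $\|g-f\|_p\le v_p(f)\le1$.

Take $\phi\in C_c^\infty(1,2)$ with $\int\phi=1$, and set $g_j:=g*\phi_{2^j}$. Then $g_j(x)$ is an average of $g$ over $(x-2^{1-j},x-2^{-j})$. Let $x\in\Gamma$. For large $j$ we have $g_j(x)=f(x)$. If $j$ is not active, then $[x-2^{1-j},x-2^{-j-1}]$ misses $\Gamma$. So $g$ is constant on it, and $g_{j+1}(x)=g_j(x)$. Consequently
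\begin{equation}\label{telescope}
\int f\,dm^\sharp=\int(g_0-f*\varphi)\,dm+\sum_{j\ \rm active}\int(g_{j+1}-g_j)\,dm\,.
\end{equation}

Let $h$ be one of these integrands, and let $r=2^j$ be its scale, with $r=1$ for the first. It is smooth with bounded derivatives, and
\[
\|h-r^{-2}h''\|_p\lesssim r^{-1/p}\,.
\]
For the terms of the sum this is \eqref{smoothing} with a kernel of integral $0$. For the first term it follows from \eqref{smoothing} with the kernels $\phi-\phi''$ and $\varphi-\varphi''$, both of integral $1$, and from $\|g-f\|_p\le1$.

Let $\rho(x):=\frac12e^{-|x|}$. Then $h=\rho_r*(h-r^{-2}h'')$, so
\[
\int h\,dm=\int(h-r^{-2}h'')\,(m*\rho_r)\,dx\,.
\]
The Fourier transform of $m*\rho_r$ is $\widehat m(s)/(1+s^2/r^2)$, whence $\|m*\rho_r\|_2\lesssim r^{1/2}$. In the inversion formula, integrate by parts on each interval $[n,n+1]$, where the weight is monotone. This gives
\[
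\|m*\rho_r\|_\infty\lesssim[m]\sum_{n\ge0}(1+n^2/r^2)^{-1}\lesssim r\,[m]\,.
\]
By \eqref{interp} and H\"older's inequality, each term of \eqref{telescope} is $O([m]^\gamma)$. Lemma \ref{count} bounds the number of terms by $O(\log L)$. \hfill$\Box$

\end{document}
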